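\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A Short Proof of the Modification Lemma\\ for Forbidden Patterns in Multi-Dimensional Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an unwanted pattern is erased from an array, the change may produce the same pattern in a nearby position. The \emph{modification lemma} of Ben-Eliezer, Korman and Reichman says that this can almost always be avoided. If a $d$-dimensional pattern has side length $k\ge 3\cdot 2^d$, then any copy of it can be destroyed by changing one entry, with no new copy appearing. The only exceptions are the binary patterns that are constant apart from one corner.

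We give a short, self-contained proof of this result. It rests on a one-line observation, obtained by following two shifts of the pattern in both orders, and on one application of the pigeonhole principle.

A refinement of the pigeonhole step shows that $k\ge 11$ suffices in every dimension $d\ge2$. This answers the question of Ben-Eliezer, Korman and Reichman on how fast $k$ has to grow with $d$.
\end{abstract}

\section{Introduction}

Pattern matching asks whether a pattern $P$ occurs as a consecutive block of a string, an image or a higher-dimensional array $A$. In property testing one asks instead how many entries of $A$ must be changed to get rid of all occurrences, and tries to estimate this number from a small sample. The main obstacle is that a change which destroys one copy of $P$ may create another.

Ben-Eliezer, Korman and Reichman \cite{BKR} call $P$ \emph{removable} if every copy of $P$, in every array, can be destroyed by modifying one of its entries without creating a new copy. For a removable $d$-dimensional pattern they design a tolerant tester for $P$-freeness that makes $O_d(1/\epsilon)$ queries, however large $P$ is. Their central theorem, the modification lemma, shows that this covers nearly all patterns: a large enough pattern is removable unless the alphabet is binary and the pattern is constant apart from one corner.

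The subject of this paper is the proof of that theorem. If a binary pattern is not removable, then some copy of it is surrounded by near-copies, one for each of its entries, and each near-copy is a shift of $P$ with a single mismatch. We observe that two such shifts commute, and that this forces mismatches which play nearby roles in $P$ to be tied to each other. The theorem follows quickly from this.

\section{Related Work}

The only earlier proof of the multi-dimensional modification lemma that we know of is the one in \cite{BKR}. It finds in each axis direction a shift under which $P$ has at most two mismatches. These shifts define a neighbourhood structure, with corner, internal, generic and isolated points. The proof then shows that isolated points are not neighbours, that there are one or two of them, and, after choosing the shifts again in a minimal way, that there is exactly one. A further count shows that the shifts have length one. Our proof needs none of this analysis, because Lemma~\ref{lem:commute} places all mismatches of a shift on a single line from the start.

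We keep several ingredients of \cite{BKR}: the projection to a binary alphabet, the example for the exceptional patterns, the map $f$ and the notion of a jump, and the last step that puts the exceptional entry in a corner. The facts in Observation~\ref{obs:basic} are also used there in similar forms. Comparing two routes made of shifts is a standard device in the study of periodic strings, going back at least to Fine and Wilf \cite{FW}; see \cite{AIR,EGSZ} for periods with mismatches. The appendix of \cite{BKR} uses this device, and also a grouping of copies into $2^d$ classes, to bound the number of copies that one flip can create. What we add is Lemma~\ref{lem:commute}, its use in Lemma~\ref{lem:line}, and the argument of Appendix~\ref{app:proof}.

Testing against a whole family of forbidden patterns was later studied by Ben-Eliezer \cite{BE}, by different methods.

\section{Notation and definitions}

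Write $[k]=\{0,\ldots,k-1\}$ and $I=[k]^d$, and let $e_1,\ldots,e_d$ be the unit vectors. An \emph{array} over a finite alphabet $\Gamma$ is a function from a box in $\mathbb{Z}^d$ to $\Gamma$, and a \emph{$(k,d)$-array} is one whose domain is $I$. An array $A$ has a \emph{copy} of a $(k,d)$-array $P$ at $t$ if $A(z+t)=P(z)$ for all $z\in I$. The pattern $P$ is \emph{almost homogeneous} if it takes one value at a single corner, that is, a point of $\{0,k-1\}^d$, and one other value everywhere else.

Suppose that $P$ is binary. For $a\in I$, let $P^a$ be $P$ with the entry $a$ flipped. For $v\neq 0$, a \emph{$v$-jump} is an unordered pair $\{z,z+v\}\subseteq I$ with $P(z)\ne P(z+v)$. Thus $v$-jumps and $(-v)$-jumps are the same thing. Finally, we set
\[
m=\lfloor (k-1)/2\rfloor,\qquad c=(m,\ldots,m),
\]
so that $c+u\in I$ whenever $u\in\mathbb{Z}^d$ and $\|u\|_\infty\le m$.

\section{Main Results}

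Theorem~\ref{thm:main} is the modification lemma for $k\ge 2^{d+1}+4$. This number is at most $3\cdot2^d$ for every $d\ge2$, so the statement contains Theorem~1 of \cite{BKR} in full. Section~\ref{sec:proof} gives the whole proof and relies on no outside result.

Theorem~\ref{thm:eleven} gives the same classification for all $k\ge 11$. It is an addition, and is not needed for Theorem~\ref{thm:main}. We do not reprove the testers of \cite{BKR}. They are stated for arbitrary removable patterns, so they apply to all the patterns shown to be removable here. Table~\ref{tab} compares the statements.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
result & dimension & side length\\
\hline\hline
\cite[Theorem 1]{BKR} & $d\ge2$ & $k\ge 3\cdot 2^d$\\
Theorem~\ref{thm:main} & $d\ge2$ & $k\ge 2^{d+1}+4$\\
Theorem~\ref{thm:eleven} & $d\ge2$ & $k\ge 11$\\
\hline
\end{tabular}
\caption{Ranges in which the modification lemma is proved.}\label{tab}
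\end{table}

\section{Modification Lemma}\label{sec:proof}

\begin{theorem}[Modification Lemma]\label{thm:main}
Let $d\ge2$ and $k\ge 2^{d+1}+4$, and let $P$ be a $(k,d)$-array over $\Gamma$.
\begin{enumerate}
\item For $|\Gamma|=2$, the pattern $P$ is removable exactly when it is not almost homogeneous.
\item For $|\Gamma|\ge3$, the pattern $P$ is always removable.
\end{enumerate}
\end{theorem}

\begin{proof}
We first derive part 2 from part 1. Choose a nonempty proper subset of $\Gamma$ whose letters fill neither $1$ nor $k^d-1$ entries of $P$. (If no single letter will do, then all letters appear. As $|\Gamma|\ge 3$, each then appears exactly once, and any two letters will do.) Let $\pi:\Gamma\to\{0,1\}$ be the indicator of this subset. Then $\pi\circ P$ is not almost homogeneous, so it is removable. Given a copy of $P$ in $A$, take an entry of this copy whose flip in $\pi\circ A$ creates no new copy of $\pi\circ P$, and write there any letter with the opposite value of $\pi$. A new copy of $P$ would contain this entry, and so would project to a new copy of $\pi\circ P$. Hence there is none.

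Next, let $P$ be binary and almost homogeneous. By symmetry, assume that its only $1$ is at the origin. Let $A$ be the $(2k,d)$-array with ones only at the origin and at $p=(1,\ldots,1)$. It has a copy of $P$ at $p$. Flipping $p$ creates a copy at the origin, and flipping any other entry $x$ of this copy creates a copy at $x$. So $P$ is not removable.

\medskip
It remains to show that a binary pattern $P$ which is not removable is almost homogeneous. Fix an array $A$ and a copy of $P$ in it in which every flip creates a new copy. Translate $A$ so that this copy occupies $I$; thus $A=P$ on $I$. For each $x\in I$, choose a copy created by flipping $x$, say at $t_x\neq0$. It contains $x$, and the role that $x$ plays in it is $f(x)=x-t_x\in I$. Before the flip, this copy was wrong only at $x$, that is,
\begin{equation}\label{eq:near}
A(z+t_x)=P^{f(x)}(z)\qquad\text{for all }x,z\in I.
\end{equation}
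The plan is to trap many values of $f$ on each of two non-parallel lines. These values must then be a single point, which turns out to be the exceptional entry of $P$.

\begin{observation}\label{obs:basic}
Let $x,y\in I$ and $v\neq 0$.
\begin{enumerate}
\item[(a)] The pair $\{f(x),x\}$ is a $t_x$-jump, and it is the only one.
\item[(b)] If $f(x)=f(y)=a$ and $v=y-x$, then $P^a(z+v)=P^a(z)$ whenever $z,z+v\in I$. In particular, every $v$-jump contains $a$.
\item[(c)] If $x+v$ and $f(x)+v$ lie in $I$, then $\{x,x+v\}$ or $\{f(x),f(x)+v\}$ is a $v$-jump.
\end{enumerate}
\end{observation}
\begin{proof}
All three are read off \eqref{eq:near}. For (a), if $z,z+t_x\in I$ then $P(z+t_x)=P^{f(x)}(z)$. For (b), we have $t_y=t_x+v$, so both sides equal $A(z+t_y)$. For (c), we have $P(x)\ne P(f(x))$ but $P(x+v)=P(f(x)+v)$.
\end{proof}

\begin{lemma}[Two shifts commute]\label{lem:commute}
If $x,y\in I$ and $f(x)+t_y\in I$, then $f(y)\in\{x,f(x)\}$.
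\end{lemma}
\begin{proof}
Otherwise, apply \eqref{eq:near} with the shifts $t_y$, $t_x$ and $t_y$ in turn to get
\[
P(x)=A(x+t_y)=P(f(x)+t_y)=P(f(x)).
\]
The three equalities use $x\ne f(y)$, $t_y\ne0$ and $f(x)\ne f(y)$ respectively. This contradicts Observation~\ref{obs:basic}(a).
\end{proof}

\begin{lemma}[All jumps on one line]\label{lem:line}
For each $1\le i\le d$ there is an integer $1\le\delta_i\le2^d$ such that all $\delta_ie_i$-jumps lie on one line $L_i$ parallel to $e_i$.
\end{lemma}
\begin{proof}
Cutting each coordinate between $m$ and $m+1$ splits $I$ into $2^d$ boxes of $\ell_\infty$-diameter at most $m$. The $2^d+1$ points $c,c+e_i,\ldots,c+2^de_i$ lie in $I$, so $f$ sends two of them, $x$ and $y$, into the same box. Name them so that $u=f(x)-f(y)$ has $u_i\le0$. Then $f(x)+t_y=y+u$ lies in $I$: its $i$th coordinate is between $0$ and $y_i$, and the others are between $0$ and $2m$.

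By Lemma~\ref{lem:commute}, either $f(y)=x$, in which case $t_y=y-x$, or $f(y)=f(x)$. By Observation~\ref{obs:basic}(a) or (b) respectively, every $(y-x)$-jump contains $f(y)$. Take $\delta_i=|y_i-x_i|$, and let $L_i$ pass through $f(y)$.
\end{proof}

Put $D=\max(\delta_1,\delta_2)$. From here on, all we use about $k$ is that $k\ge 2D+4$. One of the sets $\{D,D+1\}$ and $\{D+2,D+3\}$ misses the first coordinate of $L_2$; call it $J_1$. Choose $J_2$ in the same way to miss the second coordinate of $L_1$. Then the cube $W=J_1\times J_2\times\{0,1\}^{d-2}$ meets neither line.

Let $w\in W$ and $i\in\{1,2\}$. Since $k\ge2\delta_i$, one of the two vectors $v=\pm\delta_ie_i$ satisfies $f(w)+v\in I$. Also $w+v\in I$, and $\{w,w+v\}$ is not a jump because $w\notin L_i$. By Observation~\ref{obs:basic}(c), $\{f(w),f(w)+v\}$ is a jump, so $f(w)\in L_i$. The lines $L_1$ and $L_2$ share at most one point, so $f$ takes a single value $a$ on $W$. As $W$ contains adjacent points in every direction, Observation~\ref{obs:basic}(b) shows that $P^a$ is constant.

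Thus $a$ is the one entry of $P$ that differs from the rest. If it is not a corner, then $a\pm e_i\in I$ for some $i$. For $x=a+e_i$, the inequality $P(f(x))\ne P(x)$ forces $f(x)=a$, so $t_x=e_i$. But there are two $e_i$-jumps, $\{a-e_i,a\}$ and $\{a,a+e_i\}$, contrary to Observation~\ref{obs:basic}(a). Hence $P$ is almost homogeneous.
\end{proof}

\section{Removing the Dependence on the Dimension}

It was asked in \cite{BKR} at what rate the side length must grow with $d$ for the modification lemma to hold. It need not grow at all.

\begin{theorem}[Dimension-free Modification Lemma]\label{thm:eleven}
Both parts of Theorem~\ref{thm:main} hold for all $d\ge2$ and $k\ge11$.
\end{theorem}

The exponential bound in Section~\ref{sec:proof} is due to Lemma~\ref{lem:line}, where $2^d+1$ points had to fit on one line. To avoid this, we apply the pigeonhole principle in a small box around $c$. We round the values of $f$ back into this box, and show that the resulting map reaches a fixed point in one step. The rounding is chosen so that the step taken from $c$ is $\pm e_i$, which gives Lemma~\ref{lem:line} with $\delta_i=1$. The details are in Appendix~\ref{app:proof}.

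\section{Discussion and Open Questions}

Some lower bound on $k$ is necessary: for every $d\ge 2$, \cite{BKR} exhibits a binary $(2,d)$-array that is neither removable nor almost homogeneous. The smallest threshold that works in all dimensions therefore lies between $3$ and $11$. Is it $3$?

Lemma~\ref{lem:commute} relies on all near-copies being shifts of the same pattern. It would be interesting to find a substitute for it when a small family of patterns is forbidden.

\appendix
\section{Removing the Dependence on the Dimension: Proofs}\label{app:proof}

\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
Keep the setting of Section~\ref{sec:proof}, now with $k\ge 11$, so that $m\ge5$. The bound $k\ge2^{d+1}+4$ was used only in Lemma~\ref{lem:line} and to ensure $k\ge 2D+4$. It therefore suffices to fix $i$ and show that all $e_i$-jumps have a point in common, since we can then take $D=1$.

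Split $[k]$ into three consecutive intervals, the \emph{thirds}, of sizes $\lfloor k/3\rfloor$ or $\lceil k/3\rceil$. Each has between $3$ and $m-1$ elements, since $k\le 2m+2\le3(m-1)$. For each coordinate $j$, select a triple from the following table.
\[
\begin{array}{c|ccc}
 & f(c)_j\text{ in first third} & f(c)_j\text{ in middle third} & f(c)_j\text{ in last third}\\ \hline
j\ne i & (0,1,2) & (-1,0,1) & (-2,-1,0)\\
j=i & (-1,1,2) & (-1,1,2) & (-2,-1,1)
\end{array}
\]
For $b\in I$, let $\varphi(b)_j$ be $m$ plus the first, middle or last entry of the $j$th triple, according to the third that contains $b_j$. Let $R$ be the smallest box containing $\varphi(I)$, and define $g=\varphi\circ f:R\to R$. Call an integer vector $u$ \emph{short} if $\|u\|_\infty\le m-2$. The construction has three properties.
\begin{enumerate}
\item[(i)] We have $c\in R\setminus\varphi(I)$ and $g(c)=c\pm e_i$. This is read off the table.
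\item[(ii)] If $b\in I$ and $z\in R$, then $b+z-\varphi(b)\in I$. Indeed, $z_j-\varphi(b)_j$ lies in $[0,3]$, $[-2,2]$ or $[-3,0]$ when $b_j$ is in the first, middle or last third respectively, and each third has at least three elements.
\item[(iii)] The difference of two points of $R$ is short, and so is the difference of two points with the same value of $\varphi$. If $u$ is short then $R+u\subseteq I$, because $R\subseteq c+[-2,2]^d$.
\end{enumerate}
If $p,q\in R$ and $f(p)-f(q)$ is short, then $f(p)+t_q=q+f(p)-f(q)$ lies in $I$, and likewise with $p$ and $q$ exchanged. Applying Lemma~\ref{lem:commute} both ways gives, for $p,q\in R$,
\begin{equation}\label{eq:swap}
f(p)-f(q)\text{ is short}\quad\Longrightarrow\quad f(p)=f(q),\ \text{ or }\ f(p)=q\text{ and }f(q)=p.
\end{equation}

\begin{claim}\label{clm:fixed}
Let $x,y\in R$ be distinct, with $g(x)=g(y)$. If $y\in g(R)$, then $g(y)=y$.
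\end{claim}
\begin{proof}
Write $y=g(w)$ with $w\in R$, and put $b=f(w)$, so that $y=\varphi(b)$. We may assume that $w\notin\{x,y\}$, as otherwise the claim is immediate. It is enough to show that $f(x)-b$ and $f(y)-b$ are both short. For then \eqref{eq:swap} gives $b\in\{f(x),x\}$ and $b\in\{f(y),y\}$. Since $x\neq y$, it follows that $b\in\{f(x),f(y)\}$, and so $y=\varphi(b)=g(y)$.

Let $u$ be either $x-y$ or $w-y$. Then $b+u\in I$ by (ii) and $w+u\in I$ by (iii), so Observation~\ref{obs:basic}(c) gives
\begin{equation}\label{eq:either}
\{w,w+u\}\text{ or }\{b,b+u\}\text{ is a $u$-jump}.
\end{equation}
Put $v=x-y$. By (iii) and \eqref{eq:swap} there are two cases.

\emph{Case 1: $f(x)=y$ and $f(y)=x$.} Here $t_x=v$, so the only $v$-jump is $\{y,y+v\}$. As $w\ne y$, \eqref{eq:either} gives $b=y$. Hence $f(x)-b=0$ and $f(y)-b=v$ are short.

\emph{Case 2: $f(x)=f(y)=a$.} Every $v$-jump contains $a$, so $a\in\{b,\,b+v,\,w,\,w+v\}$ by \eqref{eq:either}. For the first two values, $a-b$ is short. For the last two, $a=p+u$, where $u=w-y$ and $p$ is $y$ or $x$ respectively. Then $t_p=-u$, so the only $u$-jump is $\{p,p+u\}$. As $w\ne p$, \eqref{eq:either} gives $b=p$, and $a-b=u$ is again short.
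\end{proof}

By Claim~\ref{clm:fixed}, two distinct points of $g(R)$ with the same image would both be fixed by $g$, which is impossible. So $g$ permutes the finite set $g(R)$, and some $y\in g(R)$ has $g(y)=g(c)$. By (i) we have $y\ne c$, so the claim gives $y=g(y)=g(c)=c\pm e_i$. By (iii) and \eqref{eq:swap}, either $f(y)=c$ or $f(y)=f(c)$. Observation~\ref{obs:basic}(a) or (b) respectively now shows that every $e_i$-jump contains $f(y)$, as required.
\end{proof}

\end{document}
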